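# NON-POISSON POINT PROCESSES WITH POISSON PROJECTIONS, WITH AN APPLICATION TO GAUSSIAN PROJECTION TESTS

Claude

*Autonomous unpublished manuscript*

Ferrari, Fraiman, Grynberg and Moreno recently asked whether a single thinned one-dimensional projection can identify a stationary point process as non-Poisson. They proved that it can under Palm domination, or when the second factorial cumulant does not vanish. This article shows that the general answer is negative, even if the laws of all their projections are known. The failure can occur at the third moment, the lowest order their theorem allows. More generally, for every $d\ge2$ and $D\ge2$ we construct a stationary, isotropic, finitely dependent non-Poisson process on $\mathbb R^d$ all of whose polynomial projections of degree at most $D$ have the Poisson law. We prove that such projections determine the moment densities up to order $c_dD^d$, and not up to order $C_dD^d$. The construction is a local change of measure of the Poisson process by a determinant of differential operators. We also give a one-parameter analytic family of thinnings that does identify the law of a point process.

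**1. Introduction.** Let $N$ be a simple point process on $\mathbb R^d$, $d\ge2$. Its law is determined by the functional

$$G_N(u)=E\prod_{x\in N}\bigl(1-u(x)\bigr),\qquad u:\mathbb R^d\to[0,1].$$

Write $\rho_m$ for the density of its $m$th factorial moment measure, when this exists. Fix $\lambda>0$ throughout. The Poisson process of intensity $\lambda$ has

$$G_N(u)=\exp\Bigl(-\lambda\int u\,dx\Bigr),\qquad \rho_m\equiv\lambda^m. \tag{1}$$

Its law $\mathcal P_B$ on a bounded set $B$ satisfies

$$\int F\,d\mathcal P_B=e^{-\lambda|B|}\sum_{m\ge0}\frac{\lambda^m}{m!}\int_{B^m}F(\{x_1,\dots,x_m\})\,dx. \tag{2}$$

See [8] for these facts. Independent thinnings and measurable images of a Poisson process are again Poisson. We study the converse.

Ferrari, Fraiman, Grynberg and Moreno [5] consider the following operation. Fix a line through $p$ with unit direction $e$, and a scale $\sigma>0$. Retain each point $x$ independently with probability

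$$q(x)=\exp\bigl(-|P_e(x-p)|^2/2\sigma^2\bigr),\qquad P_e=I-ee^{\mathsf T}, \tag{3}$$

and record $e\cdot x$. We call the result a *Gaussian projection*. They ask whether non-Poissonianity can be identified from one such projection, and they obtain two positive answers.

- If $N$ is stochastically comparable with its reduced Palm version, every Gaussian projection identifies it.
- If $\rho_2-\lambda^2$ is nonzero and satisfies a growth condition, which holds when it is bounded, almost every Gaussian projection identifies it.

Non-Poisson processes with $\rho_2\equiv\lambda^2$ are not covered. A projection carries moments of all orders, so the random Cramér–Wold theorem [3] suggests that it might detect these processes as well.

We show that it need not, and that allowing curved projections of bounded degree does not help. Section 1.1 defines these projections. Section 2 states the two tools used in the construction. Section 3 gives the general counterexample and a matching positive result. Section 4 treats Gaussian projections and gives a family that identifies every law. Section 5 contains the proof of Proposition 2.2.

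1.1. *Polynomial projections.* Let $b\not\equiv0$, $r$ and $\pi_1,\dots,\pi_{d-1}$ be real polynomials of degree at most $D$, and put $\pi=(\pi_1,\dots,\pi_{d-1})$. Call the finitely many connected components $A$ of $\{b\ne0\}$ *cells*. Choose constants $c_A\ge0$ such that the function $q$, equal to $c_Ae^{r}$ on $A$, is at most one. Assume that $\int q\,1\{\pi\in K\}\,dx<\infty$ for every compact $K$.

The associated *projection of degree $D$* retains each point $x\in A$ independently with probability $q(x)$. Its output consists of

- the point process of pairs $(A,\pi(x))$ formed by the retained points, and
- the counts $N(A)$, before thinning, of the bounded cells.

The law of this output is determined by the values $G_N(u)$ for the functions

$$u=1-z_A+z_Ac_Ae^{r}f_A(\pi)\quad\text{on each cell }A. \tag{4}$$

Here $f_A\in C_c^\infty(\mathbb R^{d-1};[0,1])$ and $z_A\in[0,1]$, with $z_A=1$ for unbounded cells. We call these the *test functions of degree $D$*. The class of test functions is invariant under Euclidean motions.

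Gaussian projections have degree two. The definition also covers projections onto flats of any dimension less than $d$, observation in a polyhedral window with at most $D$ faces, and joint counts in any $\lfloor D/2\rfloor$ balls.

Say that $N$ is *$D$-invisible* if every projection of degree $D$ has the same law for $N$ as for the Poisson process of intensity $\lambda$.

1.1.1. *Earlier examples.* Rényi [12] showed that Poisson counts on all finite unions of intervals characterize the Poisson process on the line. Shepp (see [6]), Moran [11] and Szász [14] showed that single intervals, or a bounded number of intervals, do not. Lee [9] gave related examples. Bedford and van den Berg [2] applied Szász's construction to the $J$-function on the line. Baddeley and Silverman [1] constructed a non-Poisson planar process with Poisson second moments, and versions matching any fixed number of moments appear in [7].

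The idea of altering a Poisson process separately in disjoint regions comes from these works. The difficulty here is that one alteration must preserve the whole law of every member of a continuous family of projections. Functions invisible from finitely many directions are classical in tomography [13], and Remark 3 below relates them to the present setting.

**2. Local changes of measure.** Let $B$ be the open unit ball. Let $\Gamma$ be either the group of translations or the full group of Euclidean motions. Its Haar measure $d\gamma$ is Lebesgue measure on the translation part, times normalized Haar measure on $O(d)$ in the second case.

Call a continuous symmetric function $h$ with compact support in $B^k$ *degenerate* if

$$\int h(x_1,\dots,x_k)\,dx_k=0\quad\text{for all }x_1,\dots,x_{k-1}. \tag{5}$$

Put

$$\bar h(x)=\int_\Gamma h(\gamma^{-1}x_1,\dots,\gamma^{-1}x_k)\,d\gamma .$$

A point process is *finitely dependent* if its restrictions to any two sets further apart than a fixed distance are independent.

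2.1. *Two tools.* The first result turns a degenerate function into a stationary process.

PROPOSITION 2.1. *Let $h$ be degenerate and $k\ge2$. There are a constant $a>0$ and a simple, $\Gamma$-invariant, finitely dependent point process $N$ with the following properties.*

(i) *Each $\rho_m$ is bounded, $\rho_m\equiv\lambda^m$ for $m<k$, and $\rho_k=\lambda^k+a\bar h$.*

(ii) *Let $u:\mathbb R^d\to[0,1]$ be measurable and suppose that*

$$\int h(x)\prod_{i=1}^k u(\gamma x_i)\,dx=0\quad\text{for all }\gamma\in\Gamma. \tag{6}$$

*Then $G_N(u)=\exp(-\lambda\int u)$.*

PROOF. For a configuration $\eta\subset B$, put $H(\eta)=h(x_1,\dots,x_k)$ if $\eta=\{x_1,\dots,x_k\}$ has exactly $k$ points, and $H(\eta)=0$ otherwise. Choose $\varepsilon>0$ with $\varepsilon\|h\|_\infty\le1/2$. By (2) and (5),

$$\mathcal Q=(1+\varepsilon H)\,\mathcal P_B$$

is a probability measure.

Put $a_0=\varepsilon e^{-\lambda|B|}\lambda^k$. Use (2), expand the product, and discard by (5) every term that omits a variable. This gives

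$$\int\prod_{x\in\eta}(1-u(x))\,\mathcal Q(d\eta)=e^{-\lambda\int_Bu}+\frac{(-1)^ka_0}{k!}\int h(x)\prod_{i=1}^ku(x_i)\,dx. \tag{7}$$

In the same way, the factorial moment densities of $\mathcal Q$ are $\lambda^m$ for $m\ne k$ and $\lambda^k+a_0h$ for $m=k$.

Next take a unit rate Poisson process of proposals with independent uniform priorities. Keep a proposal if it has the highest priority within distance two. This is Matérn's second hard-core process [10]. It is motion invariant and has some intensity $\varrho>0$.

To each kept point $z$ attach the map $\gamma x=z+Rx$. Here $R=I$ if $\Gamma$ is the translation group, and otherwise the matrices $R$ are independent and uniform on $O(d)$. The balls $\gamma B$ are disjoint. Given these maps, fill the balls independently with the images of $\mathcal Q$ under the corresponding $\gamma$. Fill their complement with an independent Poisson process of intensity $\lambda$. Call the result $N$.

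The process $N$ is simple and $\Gamma$-invariant. We may attach the matrices and the fillings to the proposals in advance. The restriction of $N$ to a set then depends only on independent data located within distance three of that set. Hence $N$ is finitely dependent.

Given the maps, the moment densities of $N$ factor over the balls and their complement. They are therefore bounded at each order and equal $\lambda^m$ for $m<k$. At order $k$ they equal

$$\lambda^k+a_0\sum_\gamma h(\gamma^{-1}x_1,\dots,\gamma^{-1}x_k).$$

Campbell's formula gives (i) with $a=a_0\varrho$.

Under (6), formula (7) applied to $u\circ\gamma$ shows that each ball contributes the factor $\exp(-\lambda\int_{\gamma B}u)$ to the conditional value of $G_N(u)$. Multiplying these factors and the factor for the complement proves (ii). □

The second result supplies a single $h$ for all test functions of a given degree. Set

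$$M=\frac{d(d+3)}2\binom{(2d+3)D+d}{d},\qquad k(D)=M+d+1. \tag{8}$$

PROPOSITION 2.2. *Let $\Gamma$ be the full motion group and $k=k(D)$. There is a degenerate function $h$ with $\bar h\not\equiv0$ such that*

$$\int h(x)\prod_{i=1}^ku(x_i)\,dx=0$$

*for every test function $u$ of degree $D$.*

The proof is given in Section 5.

**3. Invisible processes.** Combining the two propositions gives the general counterexample.

THEOREM 3.1. *For every $d\ge2$ and $D\ge2$ there is a simple point process $N$ on $\mathbb R^d$ such that:*

(i) *$N$ is stationary, isotropic and finitely dependent, and each $\rho_m$ is bounded.*

(ii) *$N$ is $D$-invisible.*

(iii) *$\rho_m\equiv\lambda^m$ for $m<k(D)$, while $\rho_{k(D)}\not\equiv\lambda^{k(D)}$. In particular, $N$ is not Poisson.*

PROOF. Apply Proposition 2.1 to the function in Proposition 2.2. The class of test functions is motion invariant, so each test function satisfies (6). Thus $G_N$ agrees with (1) on all of them, which is (ii). Statements (i) and (iii) follow from Proposition 2.1, since $\bar h$ is continuous and not identically zero. □

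REMARK 1. Suppose that $N$ is observed in a polyhedral window with at most $D$ faces. Consider any test computed from one Gaussian projection and the total number of observed points. The projection may be fixed or chosen at random independently of $N$. By Theorem 3.1, the test rejects $N$ with exactly the probability with which it rejects the Poisson process, however large the window is.

REMARK 2. The failure is not confined to the Poisson law. Let $Y$ be any simple point process independent of $N$. Since $G_{N+Y}=G_NG_Y$, the superposition $N+Y$ has the same projections of degree $D$ as the superposition of $Y$ with an independent Poisson process. The two laws differ, because $G_Y(u)>0$ whenever $u$ has compact support and $u<1$. So no process with an independent homogeneous Poisson component is determined by these projections.

3.1. *What the projections do determine.* The order $k(D)$ is at most $C_dD^d$. The next result shows that this rate of growth cannot be reduced.

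THEOREM 3.2. *Let $D\ge2$ and $s=\lfloor D/2\rfloor$, and let*

$$1\le m\le\binom{s-1+d}{d}.$$

*If $N$ is $D$-invisible and $\rho_m$ exists and is bounded, then $\rho_m=\lambda^m$ almost everywhere.*

PROOF. Take $b=1$, $\pi=0$ and $q=e^r$. Let $r$ range over a small neighborhood of $r_0=-(1+|x|^2)^s$ in the space of polynomials of degree at most $2s$, so that $r\le r_0/2$. The $m$th factorial moment of the number of retained points has its Poisson value. Therefore

$$\int\exp\Bigl(\sum_{i=1}^mr(x_i)\Bigr)\bigl(\rho_m(x)-\lambda^m\bigr)\,dx=0. \tag{9}$$

Define the vector of power sums and a finite signed measure by

$$p(x)=\Bigl(\sum_{i=1}^mx_i^\alpha\Bigr)_{|\alpha|\le2s},\qquad \mu(dx)=e^{\sum_ir_0(x_i)}\bigl(\rho_m(x)-\lambda^m\bigr)\,dx.$$

By (9), the Laplace transform of the image of $\mu$ under $p$ vanishes near the origin. Hence that image is zero.

Let $\mathcal G$ be the set of $x=(x_1,\dots,x_m)$ for which there are polynomials $\ell_1,\dots,\ell_m$ of degree at most $s-1$ with $\ell_i(x_j)=\delta_{ij}$. The bound on $m$ is the dimension of this polynomial space. Hence the complement of $\mathcal G$ is a proper algebraic subset, and $\mathcal G$ has full measure.

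We claim that if $x\in\mathcal G$ and $p(x')=p(x)$, then $x'$ is a permutation of $x$. The argument is the usual one for finitely atomic moment problems; compare [4].

Let $f$ have degree at most $s$ and vanish at $x_1,\dots,x_m$. Then

$$\sum_jf(x_j')^2=\sum_jf(x_j)^2=0,$$

so $f$ vanishes at every $x_j'$. Apply this first to $f=1-\sum_i\ell_i$. It shows that for each $j$ some $\ell_i(x_j')$ is nonzero. Apply it next to the coordinates of $z\mapsto\ell_i(z)(z-x_i)$. It shows that $x_j'=x_i$ for this $i$. Finally, $\sum_j\ell_i(x_j')=\sum_j\ell_i(x_j)=1$, so each $x_i$ occurs exactly once in $x'$. This proves the claim.

Every compact permutation invariant set $E\subset\mathcal G$ therefore equals $p^{-1}(p(E))$, and so $\mu(E)=0$. Since $\mu$ is symmetric and absolutely continuous, $\mu=0$. □

COROLLARY 3.1. *Among $D$-invisible processes whose moment densities are bounded at each order, let $k_*(D)$ be the lowest order at which a moment density can differ from its Poisson value. For $D\ge2$,*

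$$\binom{\lfloor D/2\rfloor-1+d}{d}<k_*(D)\le k(D).$$

*Thus $k_*(D)\asymp D^d$ for fixed $d$. A process in this class that is $D$-invisible for every $D$ is Poisson.*

PROOF. The bounds are Theorems 3.1 and 3.2. For the last statement, the counts in disjoint bounded sets have the joint moments of independent Poisson variables, and these moments determine the joint law. □

**4. Gaussian projections.** Suppose that a stationary process with bounded $\rho_2$ has the same Gaussian projections as the Poisson process. By [5], it has $\rho_2=\lambda^2$ almost everywhere. This conclusion does not extend to the next order.

THEOREM 4.1. *For every $d\ge2$ there is a simple, stationary, finitely dependent point process, with each $\rho_m$ bounded, such that:*

(i) *Every Gaussian projection has the same law as for the Poisson process of intensity $\lambda$.*

(ii) *$\rho_1\equiv\lambda$ and $\rho_2\equiv\lambda^2$, but $\rho_3\not\equiv\lambda^3$.*

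PROOF. Describe a triple of points by its centroid $\bar x$ and by $y=(y_1,y_2,y_3)$, where $y_i=x_i-\bar x$. The group $O(d)$ acts on $y$ diagonally. Let $O_e$ be the subgroup fixing the unit vector $e$. Let $\mathcal K$ be the space of smooth compactly supported functions $\kappa(y)$ such that

$$\int_{O_e}\kappa(Ry)\,dR=0\quad\text{for all }e\text{ and }y. \tag{10}$$

This space is preserved by every differential operator in $y$ that commutes with $O(d)$.

*Step 1: a symmetric element of $\mathcal K$.* Let $S(y)$ be the $(1,2)$ coordinate of the bivector $(y_2-y_1)\wedge(y_3-y_1)$. No nonzero bivector is fixed by $O_e$. Indeed, in an orthonormal basis containing $e$, each basic bivector is reversed by a coordinate reflection in $O_e$. Hence $S$ satisfies (10).

Put

$$\kappa(y)=S(y)\prod_{i<j}\bigl(|y_i|^2-|y_j|^2\bigr)\,\theta\Bigl(\sum_i|y_i|^2\Bigr),$$

where $\theta$ is smooth, has small compact support and is positive near zero. The factor multiplying $S$ is $O(d)$-invariant, so $\kappa\in\mathcal K$. Both $S$ and the product over $i<j$ are alternating in the three points, so $\kappa$ is symmetric. It is nonzero at small scalene triangles in the $(1,2)$ plane.

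*Step 2: enforcing (5).* Let $\nabla_i$ be the gradient in $x_i$, and set

$$\bar\nabla=\tfrac13(\nabla_1+\nabla_2+\nabla_3),\qquad \delta_i=\nabla_i-\bar\nabla .$$

The operator $\bar\nabla$ acts only on $\bar x$, and $\delta_i$ acts only on $y$. Define

$$T_i=\delta_i\cdot\delta_i-\bar\nabla\cdot\bar\nabla=(\delta_i-\bar\nabla)\cdot\nabla_i,\qquad h=T_1T_2T_3\bigl[\chi(\bar x)\kappa(y)\bigr].$$

Here $\chi$ is smooth, has integral one and is supported near the origin. The supports of $\chi$ and $\theta$ are chosen so that $h$ is supported in $B^3$.

The $T_i$ commute. By the second expression for $T_i$, the symmetric function $h$ is a divergence in each $x_i$, so it is degenerate. By the first expression, $h$ is a finite sum of products $\chi'(\bar x)\kappa'(y)$ with $\kappa'\in\mathcal K$.

Take $\Gamma$ to be the translation group. Integrating over $\bar x$ gives

$$\bar h=(\delta_1\cdot\delta_1)(\delta_2\cdot\delta_2)(\delta_3\cdot\delta_3)\,\kappa .$$

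This is not identically zero, because a nonzero constant coefficient operator is injective on compactly supported functions.

*Step 3: the projections.* The law of a Gaussian projection is determined by $G_N(u)$ for $u(x)=q(x)f(e\cdot x)$, with $q$ as in (3). We have

$$\sum_{i=1}^3|P_e(x_i-p)|^2=3|P_e(\bar x-p)|^2+\sum_{i=1}^3|P_ey_i|^2 .$$

Hence, for fixed $\bar x$, the product $u(x_1)u(x_2)u(x_3)$ is unchanged when $y$ is replaced by $Ry$ with $R\in O_e$. By (10), its integral against $h$ vanishes. This class of functions $u$ is translation invariant, so (6) holds. Proposition 2.1 completes the proof. □

REMARK 3. An integrable function is determined by its projections in all directions. The density $\rho_m$, however, lives on $(\mathbb R^d)^m$, and a projection of $N$ treats all $m$ points by the same rule. Only a thin family of projections of $\rho_m$ is therefore observed. Theorems 3.1 and 4.1 concern the law of each projection separately. They make no claim about the joint law of several projections of one realization.

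4.1. *A family that identifies every law.* Theorem 3.1 depends on the algebraic form of the projections, and not merely on their having finitely many parameters.

Choose nonnegative functions $\varphi_j\in C_c(\mathbb R^d)$ such that the integrals $N(\varphi_j)=\sum_{x\in N}\varphi_j(x)$ determine $N$. Scale them so that $\varphi_j\le1$ and $\int\varphi_j\le1$. Choose rationally independent numbers $\omega_j\in(0,1)$ and put

$$\psi_t=\sum_{j\ge1}2^{-j}(2+\cos\omega_jt)\,\varphi_j,\qquad q_t=1-e^{-\psi_t},\qquad t\in\mathbb R .$$

THEOREM 4.2. *Let $N$ and $N'$ have bounded intensity densities and different laws. For all $t$ outside a discrete subset of $\mathbb R$, their $q_t$-thinnings have different probabilities of being empty. In particular, this holds almost surely when $t$ is drawn from a nonatomic distribution.*

PROOF. The difference of the two probabilities is

$$F(t)=Ee^{-N(\psi_t)}-Ee^{-N'(\psi_t)}.$$

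The sum $\sum_j2^{-j}N(\varphi_j)$ is almost surely finite, and likewise for $N'$. Also $\operatorname{Re}(2+\cos\omega_jt)>0$ when $|\operatorname{Im}t|<1$. Hence $F$ is holomorphic in this strip.

Suppose that its real zeros are not discrete, so that $F\equiv0$. By Kronecker's theorem and dominated convergence,

$$E\exp\Bigl(-\sum_j2^{-j}c_jN(\varphi_j)\Bigr)=E\exp\Bigl(-\sum_j2^{-j}c_jN'(\varphi_j)\Bigr)$$

for all sequences with $c_j\in[1,3]$.

Tilt the laws of $(N(\varphi_j))_j$ and $(N'(\varphi_j))_j$ by the exponential with $c_j\equiv2$. The finite-dimensional Laplace transforms of the two tilted measures agree near the origin, so the tilted measures agree. The tilting factor is strictly positive, so the original laws agree. This is a contradiction. □

Any projection of a thinning is empty exactly when the thinning is empty. Replacing (3) by $q_t$ therefore gives identification from one random projection, with no assumption on the correlations.

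**5. Proof of Proposition 2.2.** Let $\mathcal W$ be the real vector space of operators

$$\sum_{1\le|\alpha|\le2}w_\alpha(x)\,\partial^\alpha ,$$

where the $w_\alpha$ are polynomials of degree at most $(2d+3)D$. Its dimension is the number $M$ in (8), and its elements annihilate constants. The proof has two parts. Each test function solves an equation from $\mathcal W$, and one determinant then deals with all these equations at once.

PROPOSITION 5.1. *For every test function $u$ of degree $D$ there is a nonzero $V\in\mathcal W$ such that $Vu=0$ in the sense of distributions.*

PROOF. We first find a nonzero polynomial vector field $v$ with $v\cdot\nabla\pi_j=0$ for all $j$. Let $l\le d-1$ be the largest size of a minor of the Jacobian of $\pi$ that is not identically zero. If $l=0$, take $v$ constant.

Otherwise, adjoin one more column to the submatrix of such a minor. Let $v$ consist of the signed maximal minors of the resulting $l\times(l+1)$ matrix, with zeros in the remaining coordinates. Then $v\ne0$. Each $v\cdot\nabla\pi_j$ is either a determinant with a repeated row or a minor of size $l+1$, so it vanishes. The entries of $v$ have degree at most $(d-1)(D-1)$.

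For a cell $A$, the function $b1_A$ is locally Lipschitz and has gradient $1_A\nabla b$ almost everywhere. Consequently, for smooth $g$,

$$b\,\nabla(1_Ag)=1_A\,b\,\nabla g \tag{11}$$

in the sense of distributions.

Put

$$V_1=b\,(v\cdot\nabla-v\cdot\nabla r),\qquad w=V_11=-b\,v\cdot\nabla r .$$

The coefficients of $V_1$ have degree at most $(d+1)D$. This operator annihilates $e^rf(\pi)$ for every smooth $f$. By (4) and (11),

$$V_1u=\sum_A(1-z_A)1_A\,w .$$

If $w\equiv0$, take $V=V_1$. Otherwise take

$$V=b\,(w\,\partial_1-\partial_1w)\,V_1 ,$$

where $\partial_1w$ denotes multiplication by that derivative. By (11), $Vu=0$, and clearly $V1=0$. This operator has order two, and its coefficients have degree at most $(2d+3)D$. Its principal symbol is a product of nonzero polynomials, so $V\ne0$. □

PROPOSITION 5.2. *Let $U_1,\dots,U_M$ be open balls. There is a nonzero function $h_0\in C_c^\infty(U_1\times\dots\times U_M)$ whose integral in each single variable vanishes, and such that*

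$$\int h_0(x)\prod_{i=1}^Mu(x_i)\,dx=0$$

*whenever $u$ is bounded and $Vu=0$ for some nonzero $V\in\mathcal W$.*

PROOF. Let $L_1,\dots,L_M$ be a basis of $\mathcal W$, and let $L_a^*$ be the formal adjoints. For each $i$, the vectors

$$\bigl(L_1^*\phi(x),\dots,L_M^*\phi(x)\bigr),\qquad \phi\in C_c^\infty(U_i),\ x\in U_i,$$

span $\mathbb R^M$. Otherwise a nonzero operator with polynomial coefficients would vanish on $U_i$. We can therefore choose $\phi_i\in C_c^\infty(U_i)$ successively so that

$$h_0(x_1,\dots,x_M)=\det\bigl[L_a^*\phi_i(x_i)\bigr]_{i,a\le M}$$

is not identically zero.

Since $L_a1=0$, integrating in $x_i$ turns row $i$ into zero. By multilinearity,

$$\int h_0(x)\prod_iu(x_i)\,dx=\det\Bigl[\int u\,L_a^*\phi_i\Bigr]_{i,a\le M}.$$

If $V=\sum_ac_aL_a$ is nonzero and $Vu=0$, then $(c_a)$ is a nonzero null vector of the last matrix. Its determinant is therefore zero. □

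It remains to ensure that averaging over motions does not cancel the function. We do this by adding $d+1$ variables that fix a frame.

Let $k=M+d+1$. In $B$, choose points $y_1,\dots,y_k$ and $y'_{M+1},\dots,y'_k$ with all pairwise distances distinct and with $y_{M+1},\dots,y_k$ affinely independent. Surround them by small disjoint balls $U_i$ and $U_j'$ with closures in $B$. Take the balls so small that the distances between different pairs of balls lie in disjoint intervals.

Take $h_0$ from Proposition 5.2, and fix $(x_1,\dots,x_M)$ with $h_0(x_1,\dots,x_M)\ne0$. Put $x_j=y_j$ for $j>M$, and write $x=(x_1,\dots,x_k)$.

For $j>M$, choose smooth probability densities $g_j$ and $g_j'$ supported in $U_j$ and $U_j'$ respectively. Require that $g_j(y_j)>0$ and that $g_j$ be supported within distance $\epsilon$ of $y_j$, where $\epsilon$ is fixed below. Let $h$ be the sum, over all permutations of the $k$ variables, of

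$$h_0(\xi_1,\dots,\xi_M)\prod_{j=M+1}^k(g_j-g_j')(\xi_j).$$

Then $h$ is degenerate. By Propositions 5.1 and 5.2, it annihilates $\prod_iu(\xi_i)$ for every test function $u$ of degree $D$.

Suppose that $h(\gamma^{-1}x_1,\dots,\gamma^{-1}x_k)\ne0$. The points $\gamma^{-1}x_i$ then lie in $k$ different balls of our family. Motions preserve distances, so each pair $\gamma^{-1}x_i,\gamma^{-1}x_j$ lies in the pair of balls $U_i,U_j$. Since $k\ge3$, this forces $\gamma^{-1}x_i\in U_i$ for every $i$. Hence

$$\bar h(x)=\int_\Gamma h_0(\gamma^{-1}x_1,\dots,\gamma^{-1}x_M)\prod_{j>M}g_j(\gamma^{-1}y_j)\,d\gamma .$$

The points $y_j$, $j>M$, are affinely independent. The motions that contribute to this integral therefore converge uniformly to the identity as $\epsilon\to0$. For small $\epsilon$, the factor $h_0$ has constant sign on these motions, and the integrand is nonzero near the identity. Thus $\bar h(x)\ne0$, which proves Proposition 2.2. □
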